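\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\vol}{vol}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\Exists}{\texttt{Exists}}
\newcommand{\Deg}{\texttt{Deg}}
\newcommand{\Nbr}{\texttt{Nbr}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi }

\title{Memoryless Local Access to Random Graphs:\\ Degrees, Neighbors and Joint Sampling in Polylogarithmic Time}
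\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A local access generator answers queries about a huge random object without constructing it. We give a generator for $G(n,p)$, for every $p$, that answers adjacency, degree and $i$-th neighbor queries in $\polylog(n)$ time and remembers nothing between queries. The entire graph is within $n^{-c}$ of $G(n,p)$ in total variation, for any constant $c$. This resolves open problems of Biswas, Rubinfeld and Yodpinyanee. Degree queries were open even for generators with memory.

The main step is a generator for a matrix of independent Bernoulli entries that returns the sum over any rectangle in polylogarithmic time. Such generators were known for Gaussian and Poisson entries, and the case of random bits or signs was open.

Finally, we generate $G(n,p)$ together with a maximal independent set in $\polylog(n)$ time per query, for every $p$ and with all three graph queries. The previous bound was $\polylog(n)/p$, with adjacency queries only.
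\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\newpage

\section{Introduction and Our Results}

Sublinear algorithms and Local Computation Algorithms (LCAs) read a graph through three probes. They ask whether two vertices are adjacent, what the degree of a vertex is, and which vertex is its $i$-th neighbor. To run such an algorithm on a huge random graph, one would like to pay only for the probes it makes. Ideally no record of earlier probes is needed, so that machines sharing a random string see the same graph without communicating. The following definition, based on \cite{GGN10,BRY20,BCM24}, captures this goal.

\begin{definition}\label{def:lag}
A \textbf{memoryless Local Access Generator (LAG)} for a distribution $\mathcal D$, with error $\eps$ and time $T$, is an algorithm with random access to a read-only tape of independent random bits. Its answer to a query depends only on the query and the tape, and it satisfies the following.
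\begin{itemize}
\item For \emph{every} tape, the answers to all queries describe a single object.
\item The law of this object is within total variation distance $\eps$ of $\mathcal D$.
\item With probability at least $1-\eps$ over the tape, every query is answered in time $T$.
\end{itemize}
\end{definition}

Goldreich, Goldwasser and Nussboim \cite{GGN10} began the study of such generators. Naor and Nussboim \cite{NN07} treated random graphs of polylogarithmic degree, where a whole neighborhood can be listed. Even, Levi, Medina and Ros\'en \cite{ELMR17} gave a generator with memory for preferential attachment trees. For $G(n,p)$ with arbitrary $p$, the best previous generator is that of Biswas, Rubinfeld and Yodpinyanee \cite{BRY20}. It keeps a growing state and supports adjacency, next-neighbor and random-neighbor queries. Its design avoids ever determining a degree, which the authors suggest may be impossible in sublinear time. They leave open degree queries, $i$-th neighbor queries, and a memoryless implementation.

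Biswas, Cao, Marcussen, Pyne, Rubinfeld, Shapira and Tauber \cite{BCM24} introduced average-case LCAs, whose input is a random graph. They proposed to unify LCAs and LAGs by generating the graph jointly with the solution. However, no efficient generator for $G(n,p)$ with polynomial degrees was known to support the probes that their LCAs use. We provide one.

\subsection{Our Results: Full Access to \ER Graphs}

\begin{theorem}\label{thm:graph}
For all $n$, $p\in[0,1]$ and $\eps\in(0,1/2)$, there is a memoryless LAG for $G(n,p)$ with error $\eps$ and time $\polylog(n/\eps)$. It supports $\Exists(u,v)$, $\Deg(v)$ and $\Nbr(v,i)$ with sorted adjacency lists. It also returns the number of edges between any two disjoint intervals of vertices.
\end{theorem}

The error bound applies to the whole graph, so it holds against an observer who makes every possible query. To our knowledge, no $n^{o(1)}$ bound was known for $\Deg$ in $G(n,1/2)$, even with memory.

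Theorem~\ref{thm:graph} turns every average-case LCA for $G(n,p)$ into a memoryless joint generator, at a polylogarithmic cost per probe. For example, when $np=n^\delta$, the LCA of \cite{BCM24} for a $(2/\delta+5)$-spanner with $n+o(n)$ edges makes one probe to sorted adjacency lists. The graph and this spanner can therefore be generated together in polylogarithmic time.

\subsection{Our Results: Rectangle Sums of Random Bits}

Theorem~\ref{thm:graph} follows from a statement about matrices, which is our main technical result.

\begin{theorem}\label{thm:matrix}
For all $n$, $p\in[0,1]$ and $\eps\in(0,1/2)$, there is a memoryless LAG, with error $\eps$ and time $\polylog(n/\eps)$, for an $n\times n$ matrix $X$ of independent $\mathrm{Bernoulli}(p)$ entries. Given intervals $I,J\subseteq[n]$, it returns $X(I,J)=\sum_{i\in I,\,j\in J}X_{ij}$.
\end{theorem}

In one dimension, interval sums are generated by splitting a total down a binary tree \cite{GGN10,GGI02}. The two-dimensional problem for random signs arose in work of Muthukrishnan and Strauss on data streams \cite{MS03}. Meng, Wang, Xu and Ogihara \cite{MWXO23} gave multidimensional constructions for Gaussian and Poisson entries. They presented evidence that their method cannot handle signs, and left that case open. Streaming applications need a short seed and only limited independence, and we obtain this as well.

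\begin{corollary}\label{cor:seed}
For every $k$, the tape in Theorems~\ref{thm:graph} and~\ref{thm:matrix} can be replaced by a seed of $k\polylog(n/\eps)$ bits. Every seed describes a single object, and with probability $1-\eps$ all queries take time $k\polylog(n/\eps)$. The answers to any $k$ adaptive queries are within distance $\eps$ of the answers for a truly random object.
\end{corollary}

\subsection{Our Results: Joint Sampling with a Maximal Independent Set}

The joint generator of \cite{BCM24} gives access to $G(n,p)$ and a maximal independent set (MIS) in time $\polylog(n)/p$. It supports adjacency and membership queries. We remove the dependence on $p$ and support all graph probes.

\begin{theorem}\label{thm:mis}
Let $G\sim G(n,p)$, and let $M$ be the greedy MIS of $G$ for a uniformly random vertex order. For all $n$, $p$ and $\eps\in(0,1/2)$, there is a memoryless LAG for $(G,M)$ with error $\eps$ and time $\polylog(n/\eps)$. It supports membership in $M$, $\Exists$, $\Deg$ and $\Nbr$, with adjacency lists in random order. On every tape, $M$ is an MIS of $G$.
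\end{theorem}

The exponents in our polylogarithmic bounds are very large, and we have not tried to reduce them. The analogue of Theorem~\ref{thm:matrix} in three or more dimensions remains open.

\section{Proof Overviews}

\subsection{Rectangle Sums}

We halve the columns recursively. Suppose that we can compute prefix sums of the numbers $s_i$ of ones that the rows have in a block of columns. Each row sends a hypergeometric number of its ones to the left half, and we need prefix sums of these numbers.

If the ones moved independently, as they do for Poisson entries, a range of rows holding $S$ ones would send $\mathrm{Bin}(S,1/2)$ of them to the left. The one-dimensional method would then apply at each level, giving a random wavelet tree \cite{GGV03}; compare \cite{MWXO23}. For a $0/1$ matrix, the law depends on every $s_i$ in the range. This dependence is what keeps two ones out of the same cell, so it cannot be ignored. We also cannot afford to read the range. The proof has three parts.

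\textbf{Sampling from a law that we cannot compute.} The mean of the number sent left is exactly $S/2$, whatever the $s_i$ are. Using this, we write the probability of each outcome as a Gaussian weight times a correction close to $1$. The correction is an average of terms $e^R$, where $R$ is a sum over the rows. It has a bounded and essentially unbiased estimator that reads only a few random rows. Rejection sampling with this estimator gives the correct law up to negligible error.

\textbf{Controlling the recursion.} Reading a row is a recursive query, and the recursion has logarithmic depth. Even two such queries per level would cost polynomial time. In a wide block, however, all rows have nearly the same density. The correction is then so close to $1$ that the estimator usually reads \emph{nothing}, and the recursion is subcritical.

\textbf{Finishing in one level.} This advantage disappears when the width is polylogarithmic. At that point we split the block into single columns all at once, using the same estimator in polylogarithmic dimension. This level makes many recursive queries, but it occurs only once.

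Several tools are borrowed. The Fourier calculation is of the kind used to count $0/1$ matrices with given margins \cite{CGM08}. The estimator for $e^R$ is the Poisson estimator from exact simulation \cite{BPRF06}, used here as in a Bernoulli factory \cite{KO94}. Subcritical recursions appear in LCAs \cite{ARVX12} and in perfect sampling \cite{AJ22}.

\subsection{Joint Sampling}

As in \cite{BCM24}, we use that the gaps between consecutive greedy MIS vertices are independent geometric variables. There may be about $\log(n)/p$ gaps, so we cannot list them. We run the greedy process in $O(\log n)$ phases, each choosing about $1/p$ vertices, and generate prefix sums of the gaps within a phase. We then sort the vertices by the phase and the MIS vertex that removed them. In this order, each adjacency list consists of a few intervals, a few short lists, and the neighbors in a few intervals of an independent copy of $G(n,p)$. Theorem~\ref{thm:graph} handles the last kind, and a random permutation hides the order.

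\section{Preliminaries}

\paragraph{Access Model.}
The vertex set is $[n]$. The query $\Exists(u,v)$ tests adjacency and $\Deg(v)$ returns the degree. The query $\Nbr(v,i)$ returns the $i$-th neighbor of $v$, or $\bot$ if there is none. Time counts bit operations and tape reads. Working memory is erased after each query.

\paragraph{Graph Model.}
In $G(n,p)$ the pairs of vertices are edges independently with probability $p$. Changing $p$ by $\delta$ changes the law of the graph or matrix by at most $n^2\delta$. We therefore assume that $p$ has $O(\log(n/\eps))$ binary digits. The case $p=0$ is trivial, so we assume $p>0$.

\paragraph{Sampling Algorithms.}
We use three known samplers.

\begin{fact}[see \cite{GGN10}]\label{fct:basic}
Binomial, hypergeometric and Poisson laws with $b$-bit parameters can be sampled within distance $\delta$ in worst-case time $\poly(b,\log(1/\delta))$. The output always lies in the support.
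\end{fact}

For these laws it suffices to use rejection from the uniform law on the $O((\sigma+1)\log(1/\delta))$ integers nearest the mean. Here $\sigma$ is the standard deviation, and probabilities are computed by Stirling's series.

\begin{fact}[\cite{JSV04,BBV07}]\label{fct:tables}
Given row and column sums realized by some $a\times b$ zero-one matrix, one can sample within distance $\delta$ of a uniform such matrix in time $\poly(a,b,\log(1/\delta))$.
\end{fact}

\begin{fact}[see \cite{GP07}]\label{fct:perm}
A uniform permutation of $[n]$, with forward and inverse queries, has a memoryless LAG with error $\eps$ and time $\polylog(n/\eps)$.
\end{fact}

The last generator chooses the set mapped to the first half of $[n]$ by hypergeometric splitting down a binary tree. It then recurses on both halves.

\section{Rectangle Sums of Random Bits}

By complementing $X$ we may assume $p\le1/2$. By enlarging $n$ to $\poly(n/\eps)$ and using a corner of the matrix, we may assume that $n\ge2/\eps$ is a sufficiently large power of two and that $p\ge n^{-1/2}$. Put $\ell=\log_2n$. A quantity is \textbf{negligible} if it is $e^{-\Omega(\ell^2)}$. A sum of $\poly(n)$ such quantities is negligible, so it suffices to achieve negligible error in time $\poly(\ell)$. All implicit constants are absolute.

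\subsection{The Global Process}\label{sec:global}

Let $N_0$ be the least power of two that is at least $\ell^{300}$. A \textbf{block} is a dyadic interval $J$ of columns of width $N=|J|\ge N_0$. It is \textbf{wide} if $N>N_0$ and \textbf{narrow} if $N=N_0$. A block is divided into $m$ equal \textbf{parts}, where $m=2$ for a wide block and $m=N_0$ for a narrow one. When $J$ is understood, and $I$ is an interval of rows, we write
\[
K=m\ell,\qquad s_i=X(\{i\},J),\qquad S=X(I,J),\qquad \mu=\mu(I,J)=|I|Np .
\]
Let $H=\{x\in\R^m:\sum_jx_j=0\}$. We write $\bar y$ for the orthogonal projection of $y$ onto $H$, and $|\cdot|$ for the Euclidean norm.

The process fixes counts from coarse to fine in a sequence of \textbf{steps}. Each step has its own segment of the tape.

\paragraph{The top tree.}
We first fix $X(I,[n])$ for all dyadic $I$, in such a way that
\begin{equation}\label{eq:typical}
|X(I,J)-\mu(I,J)|\le10\ell\sqrt{\mu(I,J)}
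\end{equation}
holds for $J=[n]$. The first step draws the total from $\mathrm{Bin}(n^2,p)$, and replaces it by $\lfloor n^2p\rfloor$ if it violates \eqref{eq:typical}. Each later step divides the count of an interval between its halves hypergeometrically. If either half violates \eqref{eq:typical}, the step divides the count as evenly as possible instead. This restores \eqref{eq:typical}, because $5\ell\sqrt\mu+1\le10\ell\sqrt{\mu/2}$.

\paragraph{The tree of a block.}
Next we process the blocks in order of decreasing width. When we reach $J$, its row counts $s_i$ have been fixed, and we must divide them among its parts. Let $\cT_J$ be the binary tree of dyadic row intervals $I$ with $\mu(I,J)\ge K^{100}$. Its root is $[n]$, since $np\ge\sqrt n$. Each leaf is a single row or has $\mu<2K^{100}$, and in a narrow block the latter always holds. If $J$ is a part of $J^+$, then $\cT_J\subseteq\cT_{J^+}$.

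The \textbf{label} $y_I\in\Z^m$ of $I\in\cT_J$ lists the numbers of ones that the rows of $I$ have in the $m$ parts. A vector $y\in\Z^m$ is \textbf{admissible} for $I$ if
\[
\textstyle\sum_jy_j=S\qquad\text{and}\qquad|\bar y|\le K\sqrt\mu .
\]
There are three kinds of steps, performed from the root down.
\begin{itemize}
\item The \textbf{root step} chooses an admissible label for $[n]$.
\item The \textbf{split step} at an internal node $I$, with children $I_0,I_1$, chooses admissible labels with $y_{I_0}+y_{I_1}=y_I$.
\item The \textbf{leaf step} at a leaf $I$ gives each row $i\in I$ a nonnegative integer vector with coordinate sum $s_i$, so that these vectors add up to $y_I$. In a narrow block they are $0/1$ vectors.
\end{itemize}
Section~\ref{sec:steps} shows how to meet these requirements on every tape. They imply the following regularity.

\begin{lemma}\label{lem:inv}
Suppose that the steps of all blocks strictly containing $J$ meet their requirements. Then \eqref{eq:typical} holds for every dyadic $I$ with $\mu(I,J)\ge(2\ell)^{100}$, and $|s_i/N-p|\le\ell^{-100}$ for every row $i$.
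\end{lemma}

\begin{proof}
We prove the first claim by induction, starting from the top tree. Let $J$ be a part of $J^+$ and let $\mu=\mu(I,J)$. Then $I\in\cT_{J^+}$, and its label there is admissible. Hence
\[
|X(I,J)-\mu|\le\tfrac12\cdot10\ell\sqrt{2\mu}+2\ell\sqrt{2\mu}\le10\ell\sqrt\mu .
\]
If $Np\ge(2\ell)^{100}$, the first claim for $I=\{i\}$ gives $|s_i/N-p|\le10\ell/\sqrt N$. Otherwise $i$ lies in a dyadic $I$ with $(2\ell)^{100}\le\mu<2(2\ell)^{100}$. Then both $s_i$ and $Np$ lie in $[0,4(2\ell)^{100}]$. In each case $N\ge\ell^{300}$ gives the second claim.
\end{proof}

In particular $s_i\le3N/4$ for all $i$. For $I\in\cT_J$ we have $S=(1+o(1))\mu$, and every coordinate of an admissible label is $(1+o(1))S/m$.

\subsection{Main Structural Lemma}

Fix a block $J$ whose row counts satisfy Lemma~\ref{lem:inv}. In the \textbf{ideal experiment}, each row $i$ independently chooses a uniform $s_i$-subset of $J$. Let $Y_I$ be the resulting vector of counts in the parts, summed over $i\in I$, and let $F_I(y)=\Pr[Y_I=y]$.

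A step cannot afford to read all the $s_i$, and uses \textbf{look-ups} instead. List the $S$ ones of $I\times J$ in order of their rows. A look-up takes $I$ and $h\in[S]$, and returns the row $i$ of the $h$-th one together with $s_i$. A \textbf{sample} is the value $s_i$ returned for a uniform $h$.

\begin{lemma}\label{lem:main}
Let $I\in\cT_J$. There is a randomized procedure with the following behavior. It first fixes a number $V=(1+o(1))(1-p)S/m$. Then, on each call with an admissible $y$, it uses fresh randomness to return $w(y)\in[1/2,2]$. Except with negligible probability over $V$, there is $c>0$ such that for all admissible $y$,
\begin{equation}\label{eq:main}
F_I(y)=(1\pm e^{-\Omega(\ell^2)})\cdot c\,e^{-|\bar y|^2/2V}\cdot\E[w(y)] .
\end{equation}
Fixing $V$ and answering a call each take $\poly(K)$ time and look-ups. If $J$ is wide, then fixing $V$ needs no look-ups. In that case a call makes at most $K^2$ look-ups, and it makes none with probability $1-O(K^{-30})$.
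\end{lemma}

\subsection{Proof of Lemma~\ref{lem:main}}

Put $v_s=(N-s)/(N-1)$. By Lemma~\ref{lem:inv}, $v_{s_i}=1-p+O(\ell^{-100})$ for every row. We set $V=vS/m$, with $v$ chosen as follows. If $J$ is wide, then $v=1-p$. If $J$ is narrow, then $v$ is the average of $v_s$ over $K^{20}$ samples $s$. In the narrow case, Hoeffding's inequality lets us assume that
\begin{equation}\label{eq:pilot}
|v-\E_s[v_s]|\le K^{-9},
\end{equation}
where $s$ is a sample. In both cases $\mu/(8m)\le V\le n^2$.

\paragraph{Step 1: One row.}
Let $Y$ be the count vector of a row with $s$ ones. For $\zeta\in H+\ii H$ put $\varphi_s(\zeta)=\E\,e^{\zeta\cdot Y}$, where the dot product is bilinear. Then $\varphi_s(\zeta)=e_s(z)/\binom Ns$. Here $e_s$ is the elementary symmetric polynomial, and $z_x=e^{\zeta_j}$ for each column $x$ in part $j$.

If $|\zeta|\le1$, every $z_x$ has positive real part. The roots of $u\mapsto\prod_x(u+z_x)$ then lie in the open left half-plane. By the Gauss--Lucas theorem, so do the roots of its $(N-s)$-th derivative. That derivative equals $(N-s)!\,e_s(z)$ at $u=0$, so $\varphi_s(\zeta)\ne0$.

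Thus $\Lambda_s=\log\varphi_s$ is analytic on the unit ball, with $\Lambda_s(0)=0$ and $\operatorname{Re}\Lambda_s\le s$. We apply Carath\'eodory's coefficient inequality on each complex line through $0$. It shows that the degree-$k$ term of the Taylor series of $\Lambda_s(\zeta)$ has modulus at most $2s|\zeta|^k$. The linear term vanishes because $\sum_j\zeta_j=0$. The quadratic term is given by the variance formula for sampling without replacement. Therefore
\begin{equation}\label{eq:taylor}
\Big|\Lambda_s(\zeta)-\frac{sv_s}{2m}\,\zeta\cdot\zeta\Big|\le4s|\zeta|^3\qquad\text{for }|\zeta|\le\tfrac12 .
\end{equation}

The same series lets us compute $\Lambda_s(\zeta)$ to $b$ bits in time $\poly(K,b)$, since its first $O(b+\ell)$ terms are determined by as many moments of $\zeta\cdot Y$. For $m=2$, these moments follow from the factorial moments $\E(Y_1)_k=(s)_k(N/2)_k/(N)_k$. For $m=N$, they follow from the coefficient of $u^s$ in $\prod_j(1+ue^{\omega\zeta_j})$, expanded as a truncated power series in $\omega$.

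\paragraph{Step 2: Fourier inversion.}
The dual of the lattice $\Z^m\cap H$ is the projection $\overline{\Z^m}$. Let $Q\subset H$ be the Voronoi cell of $2\pi\overline{\Z^m}$. It has volume $(2\pi)^{m-1}/\sqrt m$ and contains the unit ball. Fix an admissible $y$ and put
\[
t=\bar y/V,\qquad\zeta=t+\ii\theta,\qquad r=K^4/\sqrt\mu .
\]
Note that $|t|\le8K^2/\sqrt\mu\le r=o(1)$. Since $Y_I-y\in\Z^m\cap H$, we have
\begin{equation}\label{eq:fourier}
F_I(y)=\frac1{\vol Q}\int_Q\E\,e^{\zeta\cdot(Y_I-y)}\,d\theta .
\end{equation}

We first show that the integrand is at most $e^{-\Omega(K^6)}$ in modulus when $|\theta|>r$. Choose parts $a,b$ that maximize the distance $d$ from $\theta_a-\theta_b$ to $2\pi\Z$. Every coordinate of $\theta-\theta_1\one$ is within $d$ of $2\pi\Z$. Projecting onto $H$ and using $\theta\in Q$ gives $|\theta|\le\sqrt m\,d$. Hence $d^2\ge r^2/m$.

In every row of $I$, pair the $h$-th cell of part $a$ with the $h$-th cell of part $b$, for each $h$. Let $D$ be the number of pairs that contain exactly one chosen cell. Condition on the set of these pairs and on all other cells. Each of the $D$ pairs then chooses its occupied cell by an independent fair coin. Moreover, for an absolute constant $\gamma>0$,
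\[
\frac{|e^{\zeta_a}+e^{\zeta_b}|^2}{(e^{t_a}+e^{t_b})^2}=1-\frac{2e^{t_a+t_b}(1-\cos d)}{(e^{t_a}+e^{t_b})^2}\le e^{-2\gamma d^2}.
\]
By the Cauchy--Schwarz inequality,
\[
|\E\,e^{\zeta\cdot Y_I}|\le\E\big[e^{t\cdot Y_I}e^{-\gamma d^2D}\big]\le\big(\E\,e^{2t\cdot Y_I}\big)^{1/2}\big(\E\,e^{-2\gamma d^2D}\big)^{1/2}.
\]
By \eqref{eq:taylor}, the first expectation on the right is at most $e^{O(S|t|^2)}=e^{O(K^4)}$. For the second, $s_i\le3N/4$ gives
\[
\E D=\sum_{i\in I}\frac Nm\cdot\frac{2s_i(N-s_i)}{N(N-1)}\ge\frac S{2m}.
\]
Expose the $S$ chosen cells one at a time. Moving one chosen cell changes $D$ by at most $2$, so the usual coupling by a transposition bounds the martingale differences by $2$. Azuma's inequality gives $\Pr[D<S/4m]\le e^{-S/128m^2}$. Therefore
\[
\E\,e^{-2\gamma d^2D}\le e^{-\gamma r^2S/2m^2}+e^{-S/128m^2}=e^{-\Omega(K^6)}.
\]
Since $|e^{-\zeta\cdot y}|=e^{-|\bar y|^2/V}\le1$, the claimed bound follows.

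For $|\theta|\le r$, define
\[
R(\zeta)=\sum_{i\in I}\Lambda_{s_i}(\zeta)-\tfrac V2\,\zeta\cdot\zeta .
\]
Our choice of $t$ gives $\frac V2\zeta\cdot\zeta-\zeta\cdot y=-|\bar y|^2/2V-V|\theta|^2/2$. The integrand in \eqref{eq:fourier} is therefore $e^{-|\bar y|^2/2V}e^{-V|\theta|^2/2}e^{R(\zeta)}$.

Put $c=\sqrt m\,(2\pi V)^{-(m-1)/2}$, and let $\theta$ be a centered Gaussian on $H$ with variance $1/V$ in every direction. We have $c\,e^{-|\bar y|^2/2V}\ge e^{-O(K^3)}$, so the region $|\theta|>r$ is small even relative to this factor. We conclude that
\begin{equation}\label{eq:llt}
F_I(y)=c\,e^{-|\bar y|^2/2V}\Big(\operatorname{Re}\E_\theta\big[e^{R(\zeta)}\one_{|\theta|\le r}\big]\pm e^{-\Omega(K^6)}\Big).
\end{equation}
Also $\Pr[|\theta|>r]\le2m\,e^{-Vr^2/2m}$, which is negligible.

\paragraph{Step 3: The estimator.}
Fix $\theta$ with $|\theta|\le r$. For a sample $s$, put
\[
\xi=\frac Ss\Lambda_s(\zeta)-\frac V2\,\zeta\cdot\zeta .
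\]
A sample comes from row $i$ with probability $s_i/S$, so $\E\xi=R(\zeta)$. We have $S|\zeta|^2=O(K^8)$, and $S|\zeta|^3=O(K^{-38})$ because $\mu\ge K^{100}$. By \eqref{eq:taylor},
\[
\xi=\frac S{2m}(v_s-v)\,\zeta\cdot\zeta+O(K^{-38}).
\]
This gives the following bounds, and we choose a rate $\lambda$ in each case.
\begin{itemize}
\item If $J$ is wide, then $|\xi|=O(K^{-38})$ always. We take $\lambda=K^{-30}$.
\item If $J$ is narrow, then $|\xi|=O(K^8)$ always, and $|R(\zeta)|=O(1/K)$ by \eqref{eq:pilot}. We take $\lambda=K^{20}$.
\end{itemize}
Draw $\tau\sim\mathrm{Poisson}(\lambda)$ and independent copies $\xi_1,\dots,\xi_\tau$ of $\xi$. Put $P=\prod_{h\le\tau}(1+\xi_h/\lambda)$. The generating function of $\tau$ gives
\[
\E P=e^{R(\zeta)},\qquad\E|P|^2=\exp\big(2\operatorname{Re}R(\zeta)+\E|\xi|^2/\lambda\big)=O(1).
\]

Except with negligible probability, $\tau\le2\lambda+K^2$ and $P=1+o(1)$. The first statement is a Poisson tail bound. In the wide case it implies the second, since each factor is $1+O(K^{-8})$. In the narrow case, condition on $\tau\le3\lambda$. Hoeffding's inequality gives $|\sum_h\xi_h-\tau R(\zeta)|=O(K^{19})$ except with probability $e^{-\Omega(K^2)}$. Then $\sum_h\xi_h/\lambda=O(1/K)$ and $\sum_h|\xi_h/\lambda|^2=O(K^{-4})$, so $P=1+O(1/K)$.

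A call to the procedure now works as follows. It draws $\theta$ and $\tau$. If $|\theta|>r$ or $\tau>2\lambda+K^2$, it returns $1$. Otherwise it takes $\tau$ samples and returns the point of $[1/2,2]$ nearest to $\operatorname{Re}P$.

For $|\theta|\le r$, the output differs from $\operatorname{Re}P$ with negligible probability. By Cauchy--Schwarz and the bound on $\E|P|^2$, the two expectations differ negligibly. Hence $\E[w(y)]$ equals the parenthesis in \eqref{eq:llt} up to a negligible additive error. Since $\E[w(y)]\ge1/2$, this proves \eqref{eq:main}. Working with $\poly(K)$ bits of precision adds a further negligible error. In the wide case, $\Pr[\tau>0]\le\lambda=K^{-30}$ gives the claim about look-ups. \qed

\subsection{Performing the Steps}\label{sec:steps}

The \textbf{inputs} of a step at $I$ are the count $S$, the label $y_I$ if it is already chosen, and, for a split step, the counts $X(I_0,J)$ and $X(I_1,J)$. The \textbf{ideal law} of a step is the law of its output in the ideal experiment, conditioned on $Y_I=y_I$ for split and leaf steps.

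\begin{lemma}\label{lem:steps}
Suppose that the row counts of $J$ satisfy Lemma~\ref{lem:inv}. Each step of $\cT_J$ can be performed with $\poly(K)$ time and look-ups, so that the following hold.
\begin{enumerate}
\item The step meets its requirement on every tape.
\item Its output is within negligible distance of the ideal law. For root and split steps, the ideal law is here also conditioned on the new labels being admissible.
\item If $J$ is wide, the step makes $O(\ell^4)$ look-ups. For any inputs, it makes none with probability at least $1-\ell^{-20}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Split steps.} Write $y=y_I$, $\mu=\mu(I,J)$ and $S_0=X(I_0,J)$. The ideal law gives $y_{I_0}=a$ with probability proportional to $F_{I_0}(a)F_{I_1}(y-a)$. Apply Lemma~\ref{lem:main} to the two children, obtaining $V_0,w_0$ and $V_1,w_1$. Put
\[
V'=\frac{V_0V_1}{V_0+V_1}=\Theta(\mu/m),\qquad z=\frac{V_0}{V_0+V_1}\,\bar y=\big(\tfrac12+o(1)\big)\bar y .
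\]
As a function of $a$, the product $e^{-|\bar a|^2/2V_0}e^{-|\bar y-\bar a|^2/2V_1}$ is proportional to $e^{-|\bar a-z|^2/2V'}$.

For $x\in H$, define $[x]\in\Z^m$ by rounding the first $m-1$ coordinates of $x+(S_0/m)\one$ and choosing the last coordinate so that the sum is $S_0$. If $a=[x]$, then $|\bar a-x|\le m$. The fibers of this map are translates of one another.

A trial draws $x$ from the Gaussian on $H$ with mean $z$ and variance $V'$ in every direction, and sets $a=[x]$. It rejects unless $a$ and $y-a$ are admissible for $I_0$ and $I_1$. Otherwise it accepts with probability
\begin{equation}\label{eq:accept}
\frac18\,w_0(a)\,w_1(y-a)\,\exp\Big(\frac{|x-z|^2-|\bar a-z|^2}{2V'}\Big).
\end{equation}
The exponent is $O(mK\sqrt\mu/V')=o(1)$, so \eqref{eq:accept} lies in $[1/64,1]$. The exponential replaces the Gaussian density at $x$ by the density at $\bar a$. A trial therefore accepts $a$ with probability proportional to
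\[
e^{-|\bar a-z|^2/2V'}\,\E[w_0(a)]\,\E[w_1(y-a)].
\]
By \eqref{eq:main}, this is proportional to $F_{I_0}(a)F_{I_1}(y-a)$ up to negligible relative error.

We have $\E|x-z|^2\le2\mu$, so $|x-z|\le2\sqrt\mu$ with probability at least $1/2$. In that case both $|\bar a|$ and $|\bar y-\bar a|$ are at most $(\frac12+o(1))K\sqrt\mu\le K\sqrt{\mu/2}$, and both labels are admissible. So each trial accepts with constant probability.

We run up to $K^2$ trials. If all reject, which has negligible probability, we output $a=[\bar y/2]$. This choice is admissible for both children, since $K\sqrt\mu/2+m\le K\sqrt{\mu/2}$. Admissibility is tested exactly, while real numbers are kept to $\poly(K)$ bits at a negligible cost in distance. For a wide block, the step makes at most $2K^2$ calls to Lemma~\ref{lem:main}, which gives item~3.

\textbf{Root steps.} We use the same procedure with a single estimator. We take $z=0$ and $V'=V$, round to coordinate sum $S$, and use $[0]$ as the default.

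\textbf{Leaf steps in a wide block.} If $I$ is a single row, its label is the required vector. Otherwise $S\le4K^{100}$. The step outputs a string of $S$ bits that says which of the ones go to the first part. It does not need to know all their rows.

Let $y_I=(y_1,y_2)$. A trial sends a uniform set of $y_1$ of the ones to the first part and the rest to the second. It then gives each of them an independent uniform column in its part. It looks up only those ones that share a column with another, and accepts if no two ones of the same row share a column. Each outcome of the ideal experiment with $Y_I=y_I$ arises from exactly $\prod_is_i!$ equally likely placements. An accepted trial therefore has the ideal law.

With probability at least $1-S^2/N=1-O(\ell^{-100})$, all columns are distinct and the trial accepts without look-ups. The number of ones that land on an already used column is dominated by $\mathrm{Bin}(S,2S/N)$. So a trial needs more than $2K^2$ look-ups with negligible probability, and in that case we reject it. After $K^2$ rejected trials, we send the first $y_1$ ones to the first part.

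\textbf{Leaf steps in a narrow block.} Again $S\le4K^{100}$, and we look up all the ones. The ideal law is uniform on the $0/1$ matrices with these nonzero row sums and with column sums $y=y_I$. The fractional matrix $(s_iy_j/S)$ has the required sums, and its entries are at most $\frac34+o(1)$. By integrality of flows, a $0/1$ solution exists. We sample one using Fact~\ref{fct:tables}. If the sampler fails to return a valid matrix, we compute one by maximum flow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:matrix}}

\paragraph{Consistency.}
Apply Lemmas~\ref{lem:inv} and~\ref{lem:steps} inductively, from wider blocks to narrower ones. On every tape, all steps meet their requirements. The leaf steps of the narrow blocks then define a $0/1$ matrix $X$, and all counts chosen along the way are rectangle sums of $X$.

\paragraph{Distribution.}
Reveal the counts of a true Bernoulli matrix in the order of the global process. Given everything revealed before block $J$, the rows of $J$ are independent uniform subsets of sizes $s_i$. So the conditional law of the next revealed counts is always the ideal law of the corresponding step. In the generator, that step uses a fresh tape segment, and its look-ups depend only on counts fixed earlier.

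Couple the two processes one step at a time. While they agree, Lemma~\ref{lem:inv} holds for both. By Lemma~\ref{lem:steps}, the probability that they ever separate is at most a negligible term plus the probability of the following event: the true matrix violates \eqref{eq:typical} in the top tree, or has an inadmissible label at a node with $S\le2\mu$.

The first possibility is negligible by Bernstein's inequality. For the second, some coordinate of the label must differ from $S/m$ by more than $K\sqrt{\mu/m}=\ell\sqrt{m\mu}$. Hoeffding's inequality for sampling without replacement bounds the probability of this by $2me^{-m\ell^2}$. There are $O(n^2)$ nodes, so the total error is negligible.

\paragraph{Local Implementation.}
For a block or a single column $J$, put $\Pre(J,i)=X(\{1,\dots,i\},J)$. A prefix of the columns is a disjoint union of at most $\ell+1$ blocks and fewer than $N_0$ columns. Every rectangle sum is thus a signed sum of $\poly(\ell)$ values of $\Pre$.

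For $J=[n]$, we compute $\Pre(J,i)$ from the steps on the path to $i$ in the top tree. Now let $J'$ be a part of a block $J$, and let $I$ be the leaf of $\cT_J$ containing $i$. The labels chosen on the path to $I$ determine the counts, in both $J$ and $J'$, of the rows before $I$. The leaf step determines the rest of $\Pre(J',i)$. If that step outputs a bit string, we read its first $\Pre(J,i)-\Pre(J,\min I-1)$ bits, and the second term is one of the counts just found.

The inputs of the steps on this path come from earlier steps on the path, and from the path to $i$ in the parent's tree. The latter suffices because $\cT_J$ is contained in the parent's tree. Hence a call $\Pre(J',i)$ \emph{requests} $O(\ell^2)$ steps: those on the paths to $i$ in the top tree and in the trees of the blocks strictly containing $J'$. We execute them in the global order. We store results until the query ends, so that no step is executed twice.

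A look-up by a step of $\cT_J$ is answered by binary search, with $O(\ell)$ calls to $\Pre(J,\cdot)$. These calls request steps only in the top tree and in blocks strictly containing $J$. The recursion therefore terminates on every tape.

\paragraph{Query Time.}
Consider a call $\Pre(J,i)$ for a block $J$. It executes steps only in wide blocks and in the top tree. Call a step \emph{active} if it makes a look-up. An active step makes $O(\ell^4)$ look-ups, and these directly request $O(\ell^7)$ steps.

Order the steps by the time they start, and reveal the tape segment of each step at that time. The identity and inputs of the next step are determined by the segments already revealed. Whether it is active is determined by its inputs and its own fresh segment. By Lemma~\ref{lem:steps}, it is active with conditional probability at most $\ell^{-20}$. So the number of active steps among the first $\ell^{10}$ is dominated by $\mathrm{Bin}(\ell^{10},\ell^{-20})$. Except with negligible probability, it is less than $\ell^2$.

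In that event, the original call and these active steps request only $O(\ell^9)<\ell^{10}$ steps in total. The computation therefore ends before $\ell^{10}$ steps have started, and takes time $\poly(\ell)$. By a union bound, this holds for all blocks $J$ and rows $i$ simultaneously, except with negligible probability.

Finally, $\Pre$ for a single column requests $O(\ell)$ additional steps in one narrow block. Each of them takes $\poly(\ell)$ time and makes $\poly(\ell)$ calls of the kind just bounded. \qed

\section{Full Access to \ER Graphs}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Generate $X$ by Theorem~\ref{thm:matrix}, and join $u<v$ when $X_{uv}=1$. If the interval $I$ precedes the interval $J$, the number of edges between them is $X(I,J)$. The number of neighbors of $v$ in an interval $I$ is
\[
X\big(I\cap[1,v-1],\{v\}\big)+X\big(\{v\},I\cap[v+1,n]\big).
\]
This gives $\Exists$ and $\Deg$ directly, and gives $\Nbr$ by binary search.
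\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:seed}]
Take the generator with error $\eps/n^5$, and let $T$ be its time bound. Its tape has length $\poly(n/\eps)$. Replace the tape by $kT$-wise independent bits, obtained by evaluating a random polynomial of degree less than $kT$ over a binary field of size $\poly(n/\eps)$. Consistency is unaffected, since it holds for every tape.

A computation that adaptively reads at most $kT$ bits has the same law under both tapes. Apply this first to a single query stopped at time $T$. A union bound over the $O(n^4)$ possible queries gives the running time. Then apply it to $k$ adaptive queries, each stopped at time $T$. This gives the bound on the distance.
\end{proof}

\section{Joint Sampling}

We now prove Theorem~\ref{thm:mis}. Put $q=1-p$, $k=\max\{1,\lfloor1/(2p)\rfloor\}$ and $L=\lceil C\log(n/\eps)\rceil$ for a large constant $C$. All subroutines run with error $(\eps/n)^C$ on separate parts of the tape. In this section, ``with high probability'' means with failure probability $(\eps/n)^{\Omega(C)}$. This allows union bounds over all the events below.

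\paragraph{Global Implementation.}
We run the greedy algorithm on $G(n,p)$ in phases. Initially every vertex is live. Phase $b$ starts with $M_b=\emptyset$ and scans the live vertices in order. A scanned vertex $w$ is tested against the current members of $M_b$, in order, until an edge is found. If there is none, $w$ joins $M_b$. Otherwise $w$ joins a set $R_b$, and we let $f(w)$ be the index in $M_b$ of the neighbor found.

The scan stops when $|M_b|=k$ or the live vertices run out. Each unscanned live vertex is then tested in the same way. If an edge is found, the vertex joins a set $D_b$, with $f$ defined as before. Otherwise it stays live. The union of the sets $M_b$ is the greedy MIS. Since $q^k\le e^{-1/4}$, there are at most $L$ phases with high probability.

Given the number of live vertices, a phase has the following law.
\begin{enumerate}
\item For $1\le j<k$, let $g_j$ be the number of vertices put in $R_b$ while $|M_b|=j$. We call these vertices \emph{gap $j$}. The $g_j$ are independent, with $\Pr[g_j=g]=(1-x_j)x_j^g$, where $x_j=1-q^j\le1/2$. The sequence is cut off if the live vertices run out.
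\item A vertex $w$ in gap $j$ has $\Pr[f(w)=t]\propto q^{t-1}$ for $t\in[j]$, independently of the others.
\item Each unscanned vertex independently has $f=t$ with probability $pq^{t-1}$, for $t\in[k]$, and stays live with probability $q^k$.
\end{enumerate}

Rename the vertices in the order $M_1,R_1,D_1,M_2,R_2,D_2,\dots$. Here $M_b$ and $R_b$ are in scan order, and $D_b$ is sorted by $f$. Call the renamed graph $G^\circ$.

Let $v$ be the $t$-th member of $M_b$. The process has tested $v$ against the rest of $M_b$, against all vertices of later phases, and against those $w\in R_b\cup D_b$ with $f(w)\ge t$. Among these pairs, the edges are exactly those with $f(w)=t$. Every tested pair is of this form. Given the outcomes of all tests, the untested pairs are independent $\mathrm{Bernoulli}(p)$ variables. We may therefore copy them from an independent graph $A\sim G(n,p)$, generated by Theorem~\ref{thm:graph}.

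Finally, we rename the vertices again by an independent uniform permutation (Fact~\ref{fct:perm}). The composition of the two renamings is uniform and independent of the original graph. The result thus has the law stated in the theorem.

\paragraph{Local Implementation of the Phases.}
For item~1, we use the identity
\[
\frac{1-x}{1-xu}=\exp\Big(\sum_{h\ge1}\frac{x^h}h\,(u^h-1)\Big).
\]
It shows that we may take $g_j=\sum_hhP_{j,h}$, with independent $P_{j,h}\sim\mathrm{Poisson}(x_j^h/h)$. We omit the terms with $h>L$, which changes the law by at most $k2^{-L}$. For each $h\le L$, we draw the Poisson total $\sum_jP_{j,h}$ and split it binomially down a binary tree over $j$. The parameters are sums of $(1-q^j)^h$ over intervals of $j$. By the binomial theorem, each is a combination of $h+1$ geometric series, and can be computed to the required precision in time $\poly(L)$.

This gives prefix sums of the $g_j$. Binary search then gives $|M_b|$, $|R_b|$, and the gap of any vertex of $R_b$.

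For item~3, we draw $|D_b|$ from a binomial law and split it binomially down a binary tree over $t\in[k]$. This gives $f(w)$ for $w\in D_b$, and the interval $\{w\in D_b:f(w)=t\}$ for any $t$. Every query begins by recomputing the sizes of all the phases in turn.

For item~2, we need both to evaluate $f$ and to list its preimages. For each $b$, each $0\le a\le\lceil\log_2n\rceil$ and each $h\in[L]$, we generate an independent matrix $Z^{b,a,h}$ of density $2^{-a-1}$ by Theorem~\ref{thm:matrix}. A vertex $w$ in gap $j$ sets $a=\lceil\log_2j\rceil$ and tries $h=1,\dots,L$ in turn. Suppose that row $w$ of $Z^{b,a,h}$ has a unique one among its first $j$ columns, say in column $t$. Then $w$ accepts $f(w)=t$ with probability $q^{t-1}\ge1/2$, using its own coins.

A unique one occurs with probability at least $1/8$, and its position is then uniform in $[j]$. So each attempt succeeds with probability at least $1/16$, and an accepted value has the correct law. If all $L$ attempts fail, we set $f(w)=j$.

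The vertices of $R_b$ that use a given $a$ form an interval. To list $\{w\in R_b:f(w)=t\}$, we list the ones of column $t$ of $Z^{b,a,h}$ in this interval, for all $a$ and $h$. We add the vertices of gap $t$, and evaluate $f$ on all these candidates. This finds every preimage on every tape.

\paragraph{Local Implementation of the Queries.}
Membership in $M$ is read from the phase sizes. For $\Exists$, we use $f$ to decide whether the pair was tested, and we consult $A$ if it was not. The adjacency lists of $G^\circ$ are as follows.
\begin{itemize}
\item Let $w\in R_b\cup D_b$. Its list contains member number $f(w)$ of $M_b$. It also contains the $A$-neighbors of $w$ that lie outside $M_1,\dots,M_{b-1}$ and outside the first $f(w)$ members of $M_b$.
\item Let $v$ be the $t$-th member of $M_b$. Its list contains its $A$-neighbors in $R_{b'}\cup D_{b'}$ for all $b'<b$, and its $A$-neighbors in the interval $\{w\in D_b:f(w)<t\}$. It also contains the whole interval $\{w\in D_b:f(w)=t\}$. Finally, it contains all $w\in R_b$ with $f(w)=t$, and its $A$-neighbors $w\in R_b$ with $f(w)<t$.
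\end{itemize}
We list the two sets in $R_b$ explicitly, the second by filtering all $A$-neighbors of $v$ in $R_b$. Every other piece is an interval, or the set of $A$-neighbors in an interval. By Theorem~\ref{thm:graph}, we can compute the size and the $i$-th element of each piece. This gives $\Deg$ and $\Nbr$. An independent permutation for each vertex puts its list in random order.

On every tape, these answers describe one simple graph. In that graph $M$ is independent, and every vertex outside $M$ is adjacent to the member of $M$ named by $f$.

\paragraph{Query Time.}
The $g_j$ are dominated by independent geometric variables with ratio $1/2$. Hence, with high probability, every $g_j$ is at most $L$, and $g_1+\dots+g_j=O(j+L)$ for all $j$.

The interval of $R_b$ that uses a given $a$ then has length $O(2^a+L)$. With high probability, every column of $Z^{b,a,h}$ has $O(L)$ ones in this interval. Likewise $|R_b|=O(k+L)$ and $pk\le1$, so with high probability every vertex has $O(L)$ $A$-neighbors in $R_b$.

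All explicit lists therefore have size $\poly(L)$, and each adjacency list has $O(L)$ pieces. Every query takes time $\poly(L)$. Choosing $C$ large makes both the total error and the failure probability at most $\eps$. \qed

\end{document}
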